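# All-Pairs Optimal Electric Car Routing in Cubic Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a simple deterministic $O(n^3)$-time algorithm for finding optimal energetic paths between all pairs of vertices of an $n$-vertex directed graph. Arc gains are arbitrary real numbers, and positive-gain cycles are allowed. For every pair $s,t$, the algorithm finds the largest charge $\alpha_B(s,t)$ with which a car that leaves $s$ with a full battery of capacity $B$ can arrive at $t$, together with a compact description of a path that attains it. This reproves and strengthens the main theorem of Dorfman, Kaplan, Tarjan, Thorup and Zwick [ICALP 2025], who obtained a randomized $\tilde O(n^{3.5})$-time algorithm. The new algorithm consists of at most $3n$ Dijkstra searches, one transitive closure, and a final maximization.

## 1 Introduction

Let $G=(V,A,g)$ be a directed graph with $n$ vertices and $m$ arcs, where $A\subseteq V\times V$ and $g:A\to\mathbb R$ assigns a *gain* to each arc. A car with a battery of capacity $B>0$ drives in $G$. When it stands at $u$ with charge $b\in[0,B]$, it may take an arc $uv$ provided that $b+g(uv)\ge 0$, and its charge then becomes $\min\{b+g(uv),B\}$. Two quantities are of interest for $s,t\in V$ and $b\in[0,B]$:

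1. The *maximum final charge* $\alpha_b(s,t)$ is the largest charge that the car can have at $t$ after leaving $s$ with charge $b$. It is $-\infty$ if $t$ cannot be reached.
2. The *minimum initial charge* $\beta_b(s,t)$ is the smallest charge at $s$ that suffices to arrive at $t$ with charge at least $b$. It is $\infty$ if no charge suffices.

The all-pairs versions of both problems reduce to computing the values $\alpha_B(s,t)$ (see Section 5.3), so we concentrate on these values.

Without positive-gain cycles, classical shortest paths algorithms can be adapted to the problem. See Artmeier et al. [1], Eisner, Funke and Storandt [7], Brim and Chaloupka [2], and Dorfman, Kaplan, Tarjan and Zwick [6]. In particular, Johnson's method [9], which computes one potential function and then runs Dijkstra's algorithm [3] from every vertex, takes $O(mn+n^2\log n)$ time.

With positive-gain cycles, no such potential exists, and an optimal path may have to go around several cycles many times. Hélouët, Markey and Raha [8] showed that reachability is nevertheless decidable in polynomial time. Dorfman et al. [6] solved the single-source problem in $O(mn+n^2\log n)$ time. Dorfman, Kaplan, Tarjan, Thorup and Zwick [5] then solved the all-pairs problem, with high probability, in $\tilde O(n^{3.5})$ expected time. Their algorithm shortcuts monotone paths. It relies on funnel decompositions, arc-bounded paths, charge drop schedules, range trees and several levels of random sampling. We know of no later improvement or simplification of this result.

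We show that the all-pairs problem can be solved deterministically in $O(n^3)$ time with none of this machinery (Theorem 5.3). The only outside result used in the proof is the correctness of Dijkstra's algorithm. By a reduction of Dorfman et al. [4], the same bound holds for minimum-cost paths when charge can be bought at vertices.

The idea is to keep Johnson's method, but to replace its single potential by a *sequence* of partial potentials. Several ingredients come from earlier work:

- Running Dijkstra's algorithm on charges, with keys shifted by a potential, is the known approach when there are no positive-gain cycles [6, 7].
- Our loop that recomputes distances to a shrinking set of vertices of potential zero is similar to the strategy evaluation procedure of Brim and Chaloupka [2].
- Lemma 3.2 is a version of the fact that a positive-gain cycle has an *exit* [6]. We prove it by the folklore "gas station" argument.
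- Ending with a transitive closure over full-battery states, followed by a maximization, is taken from [5].

What is new is the rule for deleting vertices when the loop gets stuck, and the observation that the potentials produced along the way define a single search order that works for every source.

Section 2 explains the algorithm informally. Sections 3–5 contain the complete proof.

## 2 Technical Review

Call a pair $(v,b)$, consisting of a vertex and a charge, a *state*. Suppose that $p(u)+g(uv)\le p(v)$ for every arc $uv$. Then the quantity $b-p(v)$ never increases as the car drives. Dijkstra's algorithm can use it as a key, and scan each vertex only once. We look for a substitute for this key when $G$ has positive-gain cycles.

**Thresholds.** Suppose that from the state $(v,\tau(v))$ the car can return to $v$ with a full battery. A search that reaches $v$ with charge at least $\tau(v)$ need not continue from $v$, since that is the job of the search that starts at $(v,B)$. A transitive closure joins the searches afterwards. We therefore need keys only for the *low* states, those with $0\le b<\tau(v)$.

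**Stage I.** We grow a potential $p$ from $0$ towards $B$. Initially all vertices are *pinned* at $0$, and the inequality $p(u)+g(uv)\le p(v)$ is required only when $u$ is not pinned. Each round raises $p$ as far as possible, by one Dijkstra search, and then does one of three things.

- If a vertex $y$ has reached $p(y)=B$, it is deleted with threshold $B$.
- If all arcs leaving a pinned vertex satisfy the inequality, that vertex is unpinned.
- Otherwise, the arcs that block further progress contain a positive-gain cycle that the car can traverse with the charges given by $p$. This cycle fills the battery at one of its vertices $y$, which is deleted with threshold $p(y)$.

After at most $2n$ rounds no vertex is left.

**Stage II.** Let $p_i$ be the potential of round $i$. The *level* of a low state $(v,b)$ is the first round $i$ in which $p_i(v)$ exceeds $b$. In that round $v$ is not pinned, because $p_i(v)>0$. Hence an arc leaving $v$ either satisfies the inequality for $p_i$, or leads to a vertex deleted earlier, whose low states all have smaller levels. So the pair $(i,\,b-p_i(v))$ never increases lexicographically as the car moves among low states. We run Dijkstra's algorithm from every vertex with this pair as the key.

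## 3 Preliminaries

Additions, subtractions and comparisons of real numbers take constant time. Paths may be empty and need not be simple. A loop counts as a simple cycle. We write $g(P)$ for the sum of the gains on a path $P$, and $P\mid Q$ for the concatenation of $P$ and $Q$.

For $b\in[0,B]\cup\{-\infty\}$ and $x\in\mathbb R$, let

$$
b\oplus x=\begin{cases}\min\{b+x,B\}&\text{if } b+x\ge 0,\\ -\infty&\text{otherwise.}\end{cases}
$$

The final charge of a path is defined by $\alpha_b(P)=b$ for an empty path $P$, and $\alpha_b(P\mid uv)=\alpha_b(P)\oplus g(uv)$. Both $b\oplus x$ and $\alpha_b(P)$ are nondecreasing in $b$. We refer to this as *monotonicity*. Formally, $\alpha_b(s,t)$ is the supremum of $\alpha_b(P)$ over all paths $P$ from $s$ to $t$. We do not assume in advance that it is attained.

**Definition 3.1 (Threshold).** A number $\tau\in[0,B]$ is a *threshold* for a vertex $y$ if there is a path $R$ from $y$ to $y$ with $\alpha_\tau(R)=B$. We call $R$ a *refill path*.

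The number $B$ is always a threshold, with an empty refill path. Other thresholds come from cycles.

**Lemma 3.2.** *Let $C$ be a simple cycle, and let $p$ assign numbers in $[0,B]$ to its vertices. Suppose that $p(u)+g(uv)\ge p(v)$ for every arc $uv$ of $C$, and that at least one of these inequalities is strict. Then in $O(n)$ time we can find a vertex $y$ of $C$ for which $p(y)$ is a threshold, with a refill path that consists of laps around $C$.*

*Proof.* Summing the inequalities gives $g(C)>0$. Write $C=v_0v_1\ldots v_k$, where $v_k=v_0$, and let $\sigma_i=g(v_0\ldots v_i)$. Choose $j$ that maximizes $\sigma_j$, and let $y=v_j$. Let $R$ be the path that starts at $y$ and makes $\lceil B/g(C)\rceil$ laps around $C$. The gain of a suffix of $R$ that starts at $v_i$ is $\sigma_j-\sigma_i$ plus a nonnegative multiple of $g(C)$. Thus every suffix of $R$ has nonnegative gain.

If $b\ge p(u)$, then $b\oplus g(uv)\ge p(v)$ for the arc $uv$ of $C$. By induction, a car that starts at $y$ with charge $p(y)$ can traverse $R$. Its battery is full at some point, since otherwise it would end with charge $p(y)+g(R)\ge B$. After the last such point no charge is lost to the capacity. The final charge is therefore $B$ plus the gain of a suffix of $R$. This gain is nonnegative, so the battery is full at the end. ∎

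**Definition 3.3 (Partial potential).** Let $Z\subseteq U\subseteq V$. A *$(U,Z)$-potential* is a function $p:U\to[0,B]$ that is zero on $Z$ and satisfies

$$
p(u)+g(uv)\le p(v)\qquad\text{for every arc $uv$ with $u\in U\setminus Z$ and $v\in U$.}\tag{1}
$$

In the terms of Section 2, $U$ is the set of vertices not yet deleted, and $Z$ is the set of pinned vertices.

## 4 Stage I – Finding potentials and thresholds

### 4.1 Raising a potential

**Lemma 4.1.** *There is an $O(n^2)$-time procedure $\mathit{Raise}(U,Z,p)$ that, given a $(U,Z)$-potential $p$, returns a $(U,Z)$-potential $q\ge p$ and an acyclic set $F$ of arcs with both ends in $U$, such that:*

1. *$q(u)+g(uv)=q(v)$ for every $uv\in F$;*
2. *every $u\in U\setminus Z$ with $q(u)<B$ has an outgoing arc in $F$.*

*Proof.* Build a graph on $U$ and a new vertex $r$, with the following arcs and costs $c$:

- each arc $uv\in A$ with $u\in U\setminus Z$ and $v\in U$, at cost $-g(uv)$;
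- an arc $ur$ of cost $B$ for each $u\in U\setminus Z$;
- an arc $zr$ of cost $0$ for each $z\in Z$.

Set $p(r)=0$. By Definition 3.3, all reduced costs $c(uv)+p(v)-p(u)$ are nonnegative. The reduced cost of a path from $u$ to $r$ is its cost minus $p(u)$. So Dijkstra's algorithm, run backwards from $r$ on the reduced costs, gives in $O(n^2)$ time a shortest paths tree directed towards $r$, and the distance $q(u)$ from each $u$ to $r$ with respect to $c$. Moreover, $q\ge p\ge 0$.

The arcs entering $r$ show that $q\le B$. The only arc leaving a vertex $z\in Z$ is $zr$, so $q(z)=0$. The triangle inequality gives (1) for $q$.

Let $F$ consist of the tree arcs that do not enter $r$. They form no cycle and satisfy (1) with equality. If $u\in U\setminus Z$ and $q(u)<B$, then the tree arc leaving $u$ is not $ur$, so it belongs to $F$. ∎

### 4.2 The main loop

To *delete* a vertex $y$, we set $\tau(y)\gets p(y)$, remove $y$ from $U$ and from $Z$, and restrict $p$ to the new set $U$.

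> **Compute-Potentials.** Set $U\gets V$, $Z\gets V$ and $p\gets 0$. For $i=1,2,\ldots$, while $U\ne\emptyset$, perform the following round.
>
> Set $(p,F)\gets\mathit{Raise}(U,Z,p)$ and record $(U_i,Z_i,p_i)\gets(U,Z,p)$. Then apply the first rule that fits.
>
> **(a)** If some $y\in U$ has $p(y)=B$, delete $y$.
>
> **(b)** If some $z\in Z$ satisfies $p(z)+g(zv)\le p(v)$ for all arcs $zv$ with $v\in U$, remove $z$ from $Z$.
>
> **(c)** Otherwise, for each $z\in Z$, add to $F$ an arc $zv$ with $v\in U$ and $p(z)+g(zv)>p(v)$. Find a simple cycle $C$ in $F$, and delete the vertex $y$ that Lemma 3.2 returns for $C$ and $p$.

**Lemma 4.2.** *Compute-Potentials is well defined, performs at most $2n$ rounds, and takes $O(n^3)$ time. Each $p_i$ is a $(U_i,Z_i)$-potential, and $\tau(y)$ is a threshold for $y$, for every $y\in V$.*

*Proof.* The zero function is a $(V,V)$-potential. The property that $p$ is a $(U,Z)$-potential is preserved by *Raise*. It is preserved by a deletion, which only removes constraints. It is also preserved by rule (b), which checks exactly the constraints that it adds.

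Suppose that rule (c) is applied. Since (a) does not fit, every vertex of $U\setminus Z$ has an outgoing arc in $F$. Since (b) does not fit, every vertex of $Z$ has an arc of the required kind. Once these arcs are added, every vertex of $U$ has an outgoing arc in $F$, and by following such arcs we find a simple cycle $C$.

Every arc $uv$ of $C$ satisfies $p(u)+g(uv)\ge p(v)$. As $F$ was acyclic before the additions, $C$ contains an added arc, and for this arc the inequality is strict. Hence Lemma 3.2 applies, and $\tau(y)$ is a threshold. In rule (a) we have $\tau(y)=B$, which is also a threshold.

Every round takes $O(n^2)$ time and decreases $|U|+|Z|$, which is initially $2n$. ∎

We denote the refill path of $y$ by $R_y$. It is empty if $y$ was deleted by rule (a). Otherwise we represent it by the cycle $C$ found in rule (c).

### 4.3 Ordering the low states

Let $d(v)$ be the round in which $v$ is deleted. Then $v\in U_i$ if and only if $i\le d(v)$, and $p_{d(v)}(v)=\tau(v)$.

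**Definition 4.3 (Level and key).** A state $(v,b)$ is *low* if $0\le b<\tau(v)$. The *level* of a low state is the smallest $i\le d(v)$ for which $b<p_i(v)$. If its level is $i$, its *key* is

$$
\mathit{key}(v,b)=\bigl(i,\;b-p_i(v)\bigr).
$$

Keys are compared lexicographically.

The level exists because $i=d(v)$ satisfies the condition. The following lemma is the heart of the proof.

**Lemma 4.4.**

1. *If $(v,b)$ and $(v,b')$ are low and $b<b'$, then $\mathit{key}(v,b)<\mathit{key}(v,b')$.*
2. *Let $uv\in A$ and $b'=b\oplus g(uv)$. If $(u,b)$ and $(v,b')$ are low, then $\mathit{key}(v,b')\le\mathit{key}(u,b)$.*

*Proof.* Increasing the charge at $v$ cannot decrease the level. If the level stays the same, the second coordinate of the key increases. This proves the first claim.

For the second claim, let $i$ be the level of $(u,b)$. If $v\notin U_i$, then the level of $(v,b')$ is at most $d(v)<i$, and we are done. Suppose that $v\in U_i$. Since $p_i(u)>b\ge0$, we have $u\in U_i\setminus Z_i$. So (1) holds for $p_i$ and $uv$, and

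$$
b'-p_i(v)\;\le\; b+g(uv)-p_i(v)\;\le\; b-p_i(u)\;<\;0.
$$

Thus the level of $(v,b')$ is at most $i$. If it equals $i$, the same inequalities compare the second coordinates of the two keys. ∎

## 5 Stage II – Computing the $\alpha$ values

### 5.1 Searching from one vertex

A search keeps a label $a(v)\in[0,B]\cup\{-\infty\}$ for each vertex $v$. Labels never decrease. To *scan* a vertex $u$, we let $b\gets a(u)$ and then set $a(v)\gets\max\{a(v),\,b\oplus g(uv)\}$ for every arc $uv$.

> **Search$(x)$.** Set $a(x)\gets B$, set all other labels to $-\infty$, and scan $x$.
>
> While there is an unscanned vertex $u$ for which $(u,a(u))$ is low, scan such a vertex with the largest $\mathit{key}(u,a(u))$.

Let $a_x(v)$ be the final label of $v$ in Search$(x)$. Note that $a_x(x)=B$.

**Lemma 5.1.** *Search$(x)$ takes $O(n^2)$ time, and its final labels have the following properties.*

1. *If $a_x(v)\ne-\infty$, then $a_x(v)=\alpha_B(P_{xv})$ for a path $P_{xv}$ from $x$ to $v$. The search represents all these paths in $O(n)$ space.*
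2. *If $u=x$ or $a_x(u)<\tau(u)$, then $a_x(v)\ge a_x(u)\oplus g(uv)$ for every arc $uv$.*

*Proof.* There are at most $n$ scans. Given the current keys, selecting a vertex and scanning it take $O(n)$ time. While $(v,a(v))$ is low, its level can only increase, so we maintain it with a pointer that moves forward in the list $p_1(v),\ldots,p_{d(v)}(v)$. Each pointer moves at most $2n$ times. The total time is $O(n^2)$.

For the first property, start with a root record for $(x,B)$. Whenever a scan of $u$ with label $b$ improves a label, create a record for the new state that points to the record of $(u,b)$. By induction, the pointers from any record trace, in reverse, a path from $x$ that attains its charge. We need to keep only the records that are scanned or final, and there are at most $2n$ of them.

For the second property, consider a vertex $u$ that is selected in the while loop with key $\kappa$. At that moment every candidate for scanning has key at most $\kappa$. By Lemma 4.4(2), scanning a low state of key at most $\kappa$ creates no low state of key larger than $\kappa$. By induction, all low states scanned or created from then on have key at most $\kappa$. By Lemma 4.4(1), if $a(u)$ ever increases again, it must become at least $\tau(u)$.

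Now suppose that $0\le a_x(u)<\tau(u)$. Then $u\neq x$, and since the loop has ended, $u$ was scanned in the loop. By the previous paragraph, it was scanned with its final label, and this scan established the required inequalities. The source $x$ was also scanned with its final label. If $a_x(u)=-\infty$, there is nothing to prove. ∎

### 5.2 Combining the searches

Run Search$(x)$ for every $x\in V$. Let $H$ be the graph on $V$ that has an arc $xy$ whenever $a_x(y)\ge\tau(y)$. Let $S(s)$ be the set of vertices reachable from $s$ in $H$, including $s$ itself.

**Lemma 5.2.** *For all $s,t\in V$,*

$$
\alpha_B(s,t)=\max_{x\in S(s)}a_x(t).\tag{2}
$$

*If this value is finite, it is attained by the path*

$$
P_{x_0x_1}\mid R_{x_1}\mid P_{x_1x_2}\mid R_{x_2}\mid\cdots\mid P_{x_{k-1}x_k}\mid R_{x_k}\mid P_{x_kt},\tag{3}
$$

*where $s=x_0,x_1,\ldots,x_k$ is any path in $H$ from $s$ to a maximizer in (2).*

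*Proof.* Fix $s$, and let $f(t)$ denote the right-hand side of (2).

Suppose that $f(t)$ is finite, and follow (3) starting with a full battery. If the car leaves $x_{j-1}$ with charge $B$, it arrives at $x_j$ with charge $a_{x_{j-1}}(x_j)\ge\tau(x_j)$. By monotonicity, $R_{x_j}$ brings the charge back to $B$. The car thus ends at $t$ with charge $a_{x_k}(t)=f(t)$. Hence $\alpha_B(s,t)\ge f(t)$.

For the converse, we claim that

$$
f(v)\ge f(u)\oplus g(uv)\qquad\text{for every arc }uv.\tag{4}
$$

Choose $x\in S(s)$ with $f(u)=a_x(u)$. If $a_x(u)\ge\tau(u)$, then $u\in S(s)$, so $f(u)=B=a_u(u)$ and we may take $x=u$. In either case Lemma 5.1(2) applies, and gives $f(v)\ge a_x(v)\ge a_x(u)\oplus g(uv)$. This proves (4).

Since $f(s)=B$, induction on the length of $P$, using (4) and monotonicity, shows that $\alpha_B(P)\le f(t)$ for every path $P$ from $s$ to any vertex $t$. Hence $\alpha_B(s,t)\le f(t)$. ∎

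### 5.3 The main theorem

**Theorem 5.3.** *Let $G=(V,A,g)$ be an $n$-vertex directed graph with real gains, possibly with positive-gain cycles, and let $B>0$. There is a deterministic algorithm that computes $\alpha_B(s,t)$ for all $s,t\in V$ in $O(n^3)$ time. It also outputs a structure of size $O(n^2)$ that describes an optimal path for every pair with $\alpha_B(s,t)\ne-\infty$.*

*Proof.* Stage I takes $O(n^3)$ time by Lemma 4.2, and the $n$ searches take $O(n^3)$ time by Lemma 5.1. For each $s$, a breadth-first search in $H$ finds $S(s)$ in $O(n^2)$ time, and evaluating (2) for all $t$ takes another $O(n^2)$ time. The values are correct by Lemma 5.2.

To describe the paths (3), we keep the records of the $n$ searches, the cycles that represent the refill paths, the $n$ breadth-first trees, and one maximizer for each pair $s,t$. Each of these four collections has size $O(n^2)$. ∎

The related problems now follow from known reductions.

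**Corollary 5.4.** *For any given $b\in[0,B]$, all values $\alpha_b(s,t)$ and $\beta_b(s,t)$ can be computed deterministically in $O(n^3)$ time. The same bound holds for the all-pairs minimum-cost paths problem of [4], in which charge can be bought at vertices at given unit prices.*

*Proof.* For each $s\in V$, add a new vertex $s'$ and an arc $s's$ of gain $b-B$. Then $\alpha_b(s,t)=\alpha_B(s',t)$. Next, $\beta_b(s,t)=B-\overleftarrow{\alpha}_{B-b}(t,s)$, where $\overleftarrow{\alpha}$ refers to $G$ with its arcs reversed and its gains unchanged ([6]; see also [4, Section 2]). Finally, [4, Section 3] reduces the minimum-cost problem to computing the tables $\alpha_0,\alpha_B,\beta_0,\beta_B$, one min-plus product of matrices with at most $2n$ rows and columns, and one standard all-pairs shortest paths problem on $2n$ vertices. Each of these takes $O(n^3)$ time. ∎

## 6 Concluding remarks

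Positive-gain cycles rule out a single potential, but $2n$ partial potentials are enough to order all the states that a search has to scan. On dense graphs, the resulting algorithm matches the $O(n^3)$ bound that Johnson's method gives when there are no such cycles. We have not tried to exploit sparsity. It is natural to ask whether the bound $O(mn+n^2\log n)$ can be matched as well.
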